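\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\tg}{\widetilde\gamma}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{{\mathfrak{Re}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Microscopic disorder for the zeta zeros]{Microscopic disorder for the zeros of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, we prove that a positive proportion of
the zeros of the zeta function at height $T$ stay away from any lattice
of half the mean spacing, even if the lattice is shifted freely on each
interval of length $T^\varepsilon$. On longer intervals the spacing may
be lowered to anything above $2/5$ of the mean. The known correlations
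of the zeros cannot exclude these lattices.
\end{abstract}

\maketitle

\section{Introduction}

We assume the Riemann hypothesis throughout, and write the non-trivial
zeros of $\zeta(s)$ as $\frac12+\ii\gamma$, repeated according to
multiplicity. The number of ordinates $\gamma$ in $(0,t]$ is
\begin{equation*}
N(t)=\frac{\Phi(t)}{2\pi}+\frac78+S(t)+O\Big(\frac1t\Big),
\qquad \Phi(t)=t\log\frac{t}{2\pi e},
\end{equation*}
where $\pi S(t)$ is the imaginary part of $\log\zeta(\frac12+\ii t)$. So
the normalized zeros $\tg=\Phi(\gamma)/2\pi$ have mean spacing one.

By Selberg's theorem \cite{Selberg}, $S(t)$ is asymptotically Gaussian
with variance of order $\log\log t$. Hughes, Nikeghbali and Yor
\cite{HNY} showed that its values at widely separated heights are
asymptotically independent, so that the limit is a totally disordered
process, and Bourgade \cite{Bourgade} found the correlations at nearby
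heights. In all these theorems $S(t)$ is divided by a quantity tending
to infinity, and the position of $\tg$ modulo one is lost.

Does the disorder reach the individual zeros? The opposite behaviour
would be that of a crystal, in which almost all the $\tg$ lie close to a
translate of a lattice $\frac1K\Z$. Montgomery's pair correlation
theorem \cite{Montgomery} rules this out for $K<2$. For $K\geq2$ there
are sequences in $\frac1K\Z$ with all the correlations that the zeros
are known to have, and the case $K=2$ is the rigid form of the
Alternative Hypothesis. We pass this threshold, and we allow the
translate to change very often.

Call a function on $[T,2T]$ a \emph{$\theta$-step function} if $[T,2T]$
can be cut into at most $T^{1-\theta}$ intervals on each of which it is
constant. Let $\|y\|$ be the distance from $y$ to $\Z$, and
$e(y)=e^{2\pi\ii y}$.

\begin{thm}\label{thm:main}
Let $0<\theta\leq\frac12$ and $2\leq K<2+\theta$. There is a constant
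$c=c(\theta,K)>0$ such that, for all large $T$ and every real
$\theta$-step function $\nu$,
\begin{equation}\label{eq:main}
\#\big\{\gamma\in[T,2T]\ :\ \|K\tg-\nu(\gamma)\|\geq c\big\}\geq cT\log T .
\end{equation}
\end{thm}

Thus the zeros do not follow a lattice of half the mean spacing over
distances $T^\theta$, however small $\theta$ is. The same is true of
arithmetic progressions in the unnormalized ordinates.

\begin{thm}\label{thm:linear}
Let $0<\varepsilon<\theta\leq\frac12$. Then \eqref{eq:main} holds with
$K\tg$ replaced by $\frac{\gamma\log x}{2\pi}$ and
$c=c(\theta,\varepsilon)$, uniformly for
$T^2\leq x\leq T^{2+\theta-\varepsilon}$.
\end{thm}

Take $\theta=\frac12$ and $\nu$ constant, and use
$1-\cos2\pi y\geq8\|y\|^2$. It follows that, with some $c'>0$,
\begin{equation}\label{eq:weyl}
\Big|\sum_{T<\gamma\leq2T}e(K\tg)\Big|,\quad
\Big|\sum_{T<\gamma\leq2T}x^{\ii\gamma}\Big|
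\ \leq\ (1-c')\big(N(2T)-N(T)\big)
\end{equation}
for each $2\leq K<\frac52$, and for $T^2\leq x\leq T^{5/2-\varepsilon}$.

For $K=2$ we can also let the lattice drift and oscillate, provided that
\begin{equation}\tag{Z}\label{eq:Z}
\text{for some $\delta_0>0$, no Dirichlet $L$-function vanishes in
$\Re\, s>1-\delta_0$.}
\end{equation}
A proof of \eqref{eq:Z} with $\delta_0=\frac18$ is given in the recent
preprint \cite{OpenAI}. We keep it as a hypothesis, and use it only in
the next theorem.

\begin{thm}\label{thm:drift}
Assume \eqref{eq:Z}, and let $0<\theta\leq\frac12$. There are $c,\eta>0$
such that, for all large $T$,
\begin{equation*}
\sum_{T\leq\gamma\leq2T}\Big|e(2\tg)-\sum_{j\leq T^\eta}g_j(\gamma)\,q_j^{\ii\gamma}\Big|^2
\geq cT\log T
\end{equation*}
for any real numbers $q_j\in[T^{-\eta},T^\eta]$ and any complex
$\theta$-step functions $g_j$ with $|g_j|\leq1$.
\end{thm}

The next section explains how these lattices arise in random matrix
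theory and in number theory. The third section contains the proofs.

\begin{rem}
We do not disprove the Alternative Hypothesis in its general form. That
form constrains only neighbouring zeros, so the translate may change
over any number of mean spacings tending to infinity. What we prove is
that it cannot stay fixed over a distance that is a power of $T$.
\end{rem}

\section{Some remarks on lattice models}

\subsection{Lattices in random matrix theory}

The correlations of the $\tg$ agree with those of the sine process for
test functions of restricted Fourier support \cite{Montgomery,RS}. For
pairs this says that the form factor is $F(\alpha)=|\alpha|$ when
$0<|\alpha|<1$. If the zeros lay near a lattice of spacing $1/K$, we
would have $F(\alpha)=F(K-\alpha)$. When $K<2$ this fails for $\alpha$
near $K/2$.

When $K\geq2$ no argument of this kind can work. Lagarias and Rodgers
\cite{LR1,LR2} showed that the discrete sine process on $\frac1K\Z$ has
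the same band-limited correlations, of every order, as the sine process.
Tao \cite{Tao} constructed a matrix model for $K=2$, an ensemble of
$n\times n$ unitary matrices whose eigenvalues are $2n$th roots of unity
up to a common rotation. The discrete sine process also has Gaussian
fluctuations of logarithmic variance \cite{Soshnikov}. So disorder on
large scales is compatible with confinement to a lattice on the smallest
one. Theorem~\ref{thm:main} separates the zeros of $\zeta(s)$ from every
sequence in $\frac1K\Z$ with $2\leq K<\frac52$.

\subsection{Lattices in number theory}

The Alternative Hypothesis asserts that the gaps between consecutive
$\tg$ are asymptotically multiples of $\frac12$; see
\cite{FGL,Baluyot,BGST} for its formulations and consequences. It arose
from the study of exceptional characters, see Conrey and Iwaniec
\cite{CI}. An exceptional character modulo $q$ would arrange the zeros
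according to the phase $2\Phi(t)+t\log q$, corrected by the argument of
a short Dirichlet polynomial. This is the reason for the factors
$q_j^{\ii\gamma}$ in Theorem~\ref{thm:drift}, and for the presence of
\eqref{eq:Z}.

Odlyzko conjectured that the $\tg$ are uniformly distributed modulo one.
In this direction Arias de Reyna \cite{Arias} proved that the first sum
in \eqref{eq:weyl} is $o(N(T))$ for $0<K<\frac65$. At $K=2$ the explicit
formula turns that sum into $\sum\Lambda(m)e(-2\sqrt m)$ with
$m\asymp X=T^2$. The trivial bound over the zeros then corresponds to
$X^{3/4}\log X$, the threshold in Hypothesis~S of Iwaniec, Luo and
Sarnak \cite{ILS}. The second sum in \eqref{eq:weyl} is $o(N(T))$ for
$2\leq x\leq T^{2-\varepsilon}$ by the Landau--Gonek formula
\cite{Gonek}, whose error term exceeds $N(T)$ once $x\geq T^2$. We know
of no earlier bound of the form \eqref{eq:weyl} with $K\geq2$ or with
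$x\geq T^{2+\varepsilon}$.

We do not estimate these long sums over primes. The idea is that
$e^{\ii\Phi(t)}e^{2\pi\ii S(t)}$ is essentially constant, because $N(t)$
is an integer, while $e^{2\pi\ii S}=\zeta/\overline\zeta$. We build from
short Dirichlet polynomials a function $V$ which imitates
$\zeta/\overline\zeta$. Then $e^{\ii\Phi}V$ has a non-zero mean over the
zeros, whereas $e^{-\ii\Phi}V$ has mean zero. If $e^{2\ii\Phi(\gamma)}$
were constant, the two means would have the same modulus.

\section{Proof of the theorems}

Put $L=\log T$. Fix $0<\delta\leq\theta/3$, small enough that
$K\leq2+\theta-3\delta$ in Theorem~\ref{thm:main} and
$3\delta\leq\varepsilon$ in Theorem~\ref{thm:linear}. Let $k$ be a large
integer, depending on $\delta$ (and on $\delta_0$ in
Theorem~\ref{thm:drift}), and define $W$ and $A$ by
\begin{equation*}
W=T^{\theta-\delta}=A^{k+10}.
\end{equation*}
So $W\leq T^{1/2}$, and $A$ is as small a power of $T$ as we please.
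Implied constants may depend on all these fixed parameters.

Fix smooth functions $w,\psi_1,\psi_2:\R\to[0,1]$, not identically zero,
supported in $[1,2]$, $[-1,1]$ and $[k,k+1]$ respectively, with
$\psi_1(0)=1$. Let
\begin{equation*}
\alpha_a=\psi_1\Big(\frac{\log a}{\log A}\Big),\qquad
\beta_b=\mu(b)\,\psi_2\Big(\frac{\log b}{\log A}\Big),\qquad
V(t)=\sum_{a,b}\frac{\alpha_a\beta_b}{\sqrt{ab}}\Big(\frac ba\Big)^{\ii t}.
\end{equation*}
Here $a\leq A$ and $A^k\leq b\leq A^{k+1}$. The theorems follow from
three lemmas.

\begin{lem}\label{lem:first}
As $T\to\infty$,
\begin{equation*}
I:=\sum_\gamma w\Big(\frac\gamma T\Big)e^{\ii\Phi(\gamma)}V(\gamma)
\sim-e^{\ii\pi/4}\,\frac{T\log A}{2\pi}\int w\int\psi_2 .
\end{equation*}
\end{lem}

\begin{lem}\label{lem:second}
We have $\sum_{0<\gamma\leq2T}|V(\gamma)|^2\ll TL$.
\end{lem}

\begin{lem}\label{lem:twisted}
For a $\theta$-step function $g$ with $|g|\leq1$, let
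\begin{equation*}
J(\kappa,x,g)=\sum_\gamma w\Big(\frac\gamma T\Big)g(\gamma)\,
e^{\ii\kappa\Phi(\gamma)}x^{\ii\gamma}\,\overline{V(\gamma)} .
\end{equation*}
The following bounds hold uniformly in $g$ and $x$.
\begin{enumerate}
\item[(i)] $J(1,1,g)\ll T/L$.
\item[(ii)] If $\kappa\in\{-1\}\cup(1,\frac32)$ is fixed and
$T\leq xT^\kappa\leq T^{1+\theta-3\delta}$, then $J(\kappa,x,g)\ll T/A^2$.
\item[(iii)] If \eqref{eq:Z} holds and $A^{-1}\leq x\leq A$, then
$J(1,x,g)\ll T/A^2$.
\end{enumerate}
\end{lem}

We pass from zeros to primes with a smooth version of a formula used in
\cite{CGG,Arias}.

\begin{lem}\label{lem:explicit}
Fix $\kappa\neq0$, and suppose that $T^{1/4}\leq xT^\kappa\leq T^2$. Then
\begin{equation*}
\sum_\gamma w\Big(\frac\gamma T\Big)e^{\ii\kappa\Phi(\gamma)}x^{\ii\gamma}
=c_\kappa\sum_m\frac{\Lambda(m)}{\sqrt m}\sqrt\tau\,
w\Big(\frac\tau T\Big)e^{-\ii\kappa\tau}+O(L),
\end{equation*}
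where $\tau=2\pi(m/x)^{1/\kappa}$ and
$c_\kappa=-e^{\ii\pi\sgn(\kappa)/4}/\sqrt{2\pi|\kappa|}$.
\end{lem}

\begin{proof}
For $h\in C_c^\infty(1,\infty)$ with Mellin transform $\widetilde h$,
the explicit formula reads
\begin{equation*}
\sum_\gamma\widetilde h(\tfrac12+\ii\gamma)
=\int_1^\infty h(y)\Big(1-\frac1{y^3-y}\Big)\dd y-\sum_m\Lambda(m)h(m).
\end{equation*}
Take $h(y)=y^{-1/2}\sqrt\tau\,w(\tau/T)e^{-\ii\kappa\tau}$ with
$\tau=2\pi(y/x)^{1/\kappa}$. The integral on the right is $O(1)$, by
repeated integration by parts in $\tau$. Also
\begin{equation*}
\widetilde h(\tfrac12+\ii t)=|\kappa|x^{\ii t}\int_0^\infty
w\Big(\frac\tau T\Big)
\exp\Big(\ii\kappa\Big(t\log\frac\tau{2\pi}-\tau\Big)\Big)\frac{\dd\tau}{\sqrt\tau}.
\end{equation*}
For $t\notin[T/2,3T]$ this is $O((T+|t|)^{-10})$. For $t\in[T/2,3T]$ the
phase is stationary at $\tau=t$, with value $\kappa\Phi(t)$ and second
derivative $-\kappa/t$, so that
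\begin{equation*}
\widetilde h(\tfrac12+\ii t)
=-c_\kappa^{-1}\,w(t/T)\,e^{\ii\kappa\Phi(t)}x^{\ii t}+O(1/T).
\end{equation*}
There are $O(TL)$ ordinates in this range, and the lemma follows.
\end{proof}

\subsection{The first moment}

Here we prove Lemma~\ref{lem:first}. The treatment of the additive
characters follows \cite{CGG,BHB}. Lemma~\ref{lem:explicit}, with
$\kappa=1$ and $x=b/a$, gives
\begin{equation*}
I=-e^{\ii\pi/4}\sum_{a,b}\frac{\alpha_a\beta_b}{b}
\sum_m\Lambda(m)\,e\Big(-\frac{ma}b\Big)w\Big(\frac{2\pi ma}{bT}\Big)+O(T^{1/4}L).
\end{equation*}
Write $a=da'$ and $b=dr$ with $(a',r)=1$. For $(m,r)=1$ we have
\begin{equation*}
e\Big(-\frac{ma'}r\Big)=\frac1{\varphi(r)}\sum_{\chi\bmod r}
\mathfrak g(\overline\chi)\chi(-ma').
\end{equation*}
The Gauss sum $\mathfrak g(\overline\chi)$ equals $\mu(r)$ for the
principal character, and has modulus at most $\sqrt q$ if $\chi$ has
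conductor $q$. Removing the terms with $(m,r)>1$, and replacing each
$\chi$ by the primitive character inducing it, changes the sum over $m$
by $O(\sqrt r\,L)$. This changes $I$ by $o(T)$.

We first bound the non-principal characters. Put $r=qf$, $B=A^{k+1}$ and
$E(Y,\chi)=\max_{y\leq Y}|\sum_{m\leq y}\Lambda(m)\chi(m)|$. By partial
summation their contribution is
\begin{equation}\label{eq:nonprincipal}
\ll\sum_{d\leq A}\frac1d\sum_{a'\leq A}\sum_{f\leq B}\frac1{f\varphi(f)}
\sum_{1<q\leq B}\frac1{\sqrt q\,\varphi(q)}
\sideset{}{^*}\sum_{\chi\bmod q}E\Big(\frac{Tqf}{a'},\chi\Big),
\end{equation}
where the star restricts the sum to primitive characters. The terms with
$q\leq L^{20}$ give $o(T)$ by the Siegel--Walfisz theorem. For the
others we use Vaughan's inequality \cite[Chapter~28]{Davenport},
\begin{equation*}
\sum_{q\leq Q}\frac q{\varphi(q)}\sideset{}{^*}\sum_{\chi\bmod q}E(Y,\chi)
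\ll\big(Y+Y^{5/6}Q+Y^{1/2}Q^2\big)\log^4(QY).
\end{equation*}
For fixed $d,a',f$, it shows that the range $Q<q\leq2Q$ contributes
\begin{equation*}
\ll\frac{L^4}{d\varphi(f)}\Big(\frac T{a'\sqrt Q}+T^{5/6}Q^{1/3}+T^{1/2}Q\Big)
\end{equation*}
to \eqref{eq:nonprincipal}. The total is
$\ll L^7(TL^{-10}+AT^{5/6}B^{1/3}+AT^{1/2}B)$, which is $o(T)$ since
$B\leq T^{1/2}A^{-9}$.

For the principal character we use the prime number theorem, and obtain
\begin{equation}\label{eq:I}
I=-e^{\ii\pi/4}\,\frac{T\mathfrak S}{2\pi}\int w+o(T),\qquad
\mathfrak S=\sum_{a,b}\frac{\alpha_a\beta_b}{a}\frac{\mu(r)}{\varphi(r)},
\quad r=\frac b{(a,b)}.
\end{equation}
We evaluate $\mathfrak S$ by Fourier inversion, as is usual for smooth
sieve weights. There are Schwartz functions $\Psi_j$ such that
\begin{equation}\label{eq:fourier}
\psi_j\Big(\frac{\log n}{\log A}\Big)=\int_\R\Psi_j(v_j)\,n^{-s_j}\,\dd v_j,
\qquad s_j=\frac{1+\ii v_j}{\log A}.
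\end{equation}
They satisfy $\int\Psi_j=\psi_j(0)$ and
$\int\Psi_j(v)(1+\ii v)^{-1}\dd v=\int_0^\infty\psi_j$. Hence
$\mathfrak S=\iint\Psi_1(v_1)\Psi_2(v_2)Z(s_1,s_2)\,\dd v_1\dd v_2$, where
\begin{equation*}
Z(s_1,s_2)=\sum_{a,b}\frac{\mu(b)\mu(r)}{a^{1+s_1}b^{s_2}\varphi(r)}
=\prod_p\Big(\frac{1-p^{-1-s_1-s_2}}{1-p^{-1-s_1}}+\frac{p^{-s_2}}{p-1}\Big).
\end{equation*}
The series converges absolutely, and $Z\ll L^{O(1)}$. Moreover
\begin{equation*}
Z(s_1,s_2)=\frac{\zeta(1+s_1)\zeta(1+s_2)}{\zeta(1+s_1+s_2)}\prod_pZ_p(s_1,s_2),
\end{equation*}
where $Z_p=1+O(p^{-2})$ uniformly for $\Re\,s_j\geq0$, and $Z_p(0,0)=1$.
So for $|v_1|,|v_2|\leq\sqrt L$ we have
\begin{equation*}
Z(s_1,s_2)=(1+o(1))\Big(\frac1{1+\ii v_1}+\frac1{1+\ii v_2}\Big)\log A,
\end{equation*}
and the remaining $v_j$ are negligible. Since $\psi_1(0)=1$ and
$\psi_2(0)=0$, we get $\mathfrak S\sim\log A\int\psi_2$. Together with
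\eqref{eq:I} this proves Lemma~\ref{lem:first}. \qed

\subsection{The second moment}

Next we prove Lemma~\ref{lem:second}. As $V$ is one Dirichlet polynomial
times the conjugate of another, we have
\begin{equation*}
|V(t)|=\Big|\sum_{n\leq Y}c_nn^{-1/2-\ii t}\Big|,\qquad
c_n=\sum_{ab=n}\alpha_a\beta_b,\qquad Y=A^{k+2}.
\end{equation*}
By \eqref{eq:fourier}, $c_n=\iint\Psi_1\Psi_2\,f(n)\,\dd v_1\dd v_2$,
where $f(n)=\sum_{ab=n}a^{-s_1}\mu(b)b^{-s_2}$. The function $f$ is
multiplicative, and for $j\geq1$
\begin{equation*}
|f(p^j)|\leq|p^{-s_1}-p^{-s_2}|\leq\min\Big(2,\ |v_1-v_2|\frac{\log p}{\log A}\Big).
\end{equation*}
Bounding the sum by an Euler product gives
$\sum_{n\leq Y}|f(n)|^2/n\ll(2+|v_1-v_2|)^4$. By Minkowski's inequality,
\begin{equation}\label{eq:cn}
\sum_n\frac{c_n^2}n\ll1 .
\end{equation}

The Landau--Gonek formula \cite{Gonek} states that, uniformly for
$y,T>1$,
\begin{multline*}
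\sum_{0<\gamma\leq T}y^{1/2+\ii\gamma}=-\frac T{2\pi}\Lambda(y)
+O\big(y\log(2yT)\log\log(3y)\big)\\
+O\Big(\log y\,\min\Big(T,\frac y{\langle y\rangle}\Big)\Big)
+O\Big(\log(2T)\min\Big(T,\frac1{\log y}\Big)\Big).
\end{multline*}
Here $\langle y\rangle$ is the distance from $y$ to the nearest prime
power other than $y$, and $\Lambda(y)=0$ if $y$ is not an integer. For
$y=m/n$ with $n<m\leq Y$ the error is $O(YL^2)$. Expanding the square,
and using \eqref{eq:cn} for the error terms, we find
\begin{equation*}
\sum_{0<\gamma\leq2T}|V(\gamma)|^2=N(2T)\sum_n\frac{c_n^2}n
-\frac{2T}\pi\sum_{j,n}\frac{\Lambda(j)c_nc_{jn}}{jn}+O(Y^2L^2).
\end{equation*}
The double sum is $O(L)$, by \eqref{eq:cn} and
$2|c_nc_{jn}|\leq c_n^2+c_{jn}^2$. Since $Y^2L^2\ll T$, this proves
Lemma~\ref{lem:second}. \qed

\subsection{The twisted sums}

We begin the proof of Lemma~\ref{lem:twisted} by smoothing $g$. Extend
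$g$ by zero, and let $g_1$ be its convolution with $W^{-1}\rho(t/W)$,
where $\rho\geq0$ is a Schwartz function of integral one whose Fourier
transform is supported in $[-1,1]$. Then
\begin{equation*}
g_1(t)=\int_{-1/W}^{1/W}\widehat g(\xi)e^{\ii\xi t}\,\dd\xi,\qquad
\int|\widehat g(\xi)|^2\,\dd\xi\leq T .
\end{equation*}
If $t$ is at distance $u$ from the nearest jump of $g$, then
$g(t)-g_1(t)\ll(1+u/W)^{-1}$. Each unit interval in $[T,2T]$ contains
$O(L)$ ordinates, so
\begin{equation*}
\sum_{T\leq\gamma\leq2T}|g(\gamma)-g_1(\gamma)|^2\ll T^{1-\theta}WL=T^{1-\delta}L.
\end{equation*}
By Lemma~\ref{lem:second}, replacing $g$ by $g_1$ changes $J$ by
$O(T^{1-\delta/2}L)$. For large $k$ this is $O(T/A^2)$.

Now insert the integral for $g_1$, and apply Lemma~\ref{lem:explicit}
with $xe^\xi a/b$ in place of $x$. Its error terms add up to
$O(L\sqrt T)$, and we obtain
\begin{equation}\label{eq:J}
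J=\sum_{a,b,m}\frac{\alpha_a\beta_b\Lambda(m)}{\sqrt{abm}}\,
e^{-\ii\kappa\tau}G(\tau)+O\Big(\frac T{A^2}\Big),\qquad
\tau=2\pi\Big(\frac{mb}{ax}\Big)^{1/\kappa},
\end{equation}
where, with $\lambda=e^{-\xi/\kappa}$,
\begin{equation*}
G(\tau)=c_\kappa\int_{-1/W}^{1/W}\widehat g(\xi)\sqrt{\lambda\tau}\,
w\Big(\frac{\lambda\tau}T\Big)e^{\ii\kappa(1-\lambda)\tau}\,\dd\xi .
\end{equation*}
The function $G$ is smooth and supported in $[T/2,3T]$, and
\begin{equation}\label{eq:G}
\int\big(|G(\tau)|^2+W^2|G'(\tau)|^2\big)\dd\tau\ll T^2 .
\end{equation}
Indeed, both $G$ and $WG'$ have the form
$\sqrt T\int\widehat g(\xi)u_\xi(\tau/T)e^{\ii\kappa(1-\lambda)\tau}\dd\xi$,
with $u_\xi$ supported in $[\frac12,3]$ and bounded in $C^2$. On
expanding the square, the integral over $\tau$ is
$\ll T(1+T|\xi-\xi'|)^{-2}$. So the left side of \eqref{eq:G} is
$\ll T\int|\widehat g|^2$.

We shall twice separate variables as follows. If
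$G_*\in C^\infty_c(0,\infty)$ and $U>0$, then Mellin inversion, the
Cauchy--Schwarz inequality and Plancherel's theorem give, for any finite
sum,
\begin{equation}\label{eq:mellin}
\Big|\sum_jz_jG_*(y_j)\Big|^2\ll
\int_0^\infty\Big(|G_*|^2+\frac{|yG_*'|^2}{U^2}\Big)\frac{\dd y}y\cdot
\int_\R\Big|\sum_jz_jy_j^{-\ii t}\Big|^2\frac{\dd t}{1+t^2/U^2}.
\end{equation}

\subsection{The lattice of half the mean spacing}

We prove part (i). As in \cite{MR}, we bound the short M\"obius factor
pointwise and the long factor in mean square.

Here $\tau=2\pi mb/a$, and we may restrict \eqref{eq:J} to
$M_0\leq m\leq T$, where $M_0=TA^{-k-2}$. Apply \eqref{eq:mellin} with
$y=mb/a$, $G_*(y)=\sqrt y\,G(2\pi y)$ and $U=T/W$. By \eqref{eq:G}, it is
enough to show that
\begin{equation}\label{eq:goal}
\int_\R\frac{|\mathcal F(t)|^2}{1+t^2/U^2}\,\dd t\ll L^{-2},\qquad
\mathcal F(t)=\sum_{a,b,m}\frac{\alpha_a\beta_b\Lambda(m)}{mb}\,
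e\Big(-\frac{mb}a\Big)\Big(\frac{mb}a\Big)^{-\ii t}.
\end{equation}
Trivially $\mathcal F(t)\ll AL^2$, so the range $|t|>T^3$ is negligible.

Write $a=dr$ and $b=dn$ with $(n,r)=1$. Then
$\mathcal F=\sum_{r,h}\mathcal P_{r,h}\mathcal M_{r,h}$, where $r\leq A$,
where $h$ runs over the reduced residues modulo $r$, and where
\begin{equation*}
\mathcal P_{r,h}(t)=\sum_{M_0\leq m\leq T}\frac{\Lambda(m)}{m^{1+\ii t}}\,e\Big(-\frac{mh}r\Big),
\quad
\mathcal M_{r,h}(t)=r^{\ii t}\sum_d\frac{\alpha_{dr}}d
\sum_{n\equiv h\,(r)}\frac{\beta_{dn}}{n^{1+\ii t}} .
\end{equation*}
Gallagher's lemma \cite{Gallagher} says that
\begin{equation*}
\int_{-U}^U\Big|\sum_mz_mm^{-\ii t}\Big|^2\dd t\ll
U^2\int_0^\infty\Big|\sum_{y<m\leq ye^{1/U}}z_m\Big|^2\frac{\dd y}y .
\end{equation*}
Combine it with the large sieve for the fractions $h/r$. Since
$A^2U\leq M_0$, we get for every real $t_0$
\begin{equation*}
\int_{t_0-U}^{t_0+U}\sum_{r,h}|\mathcal P_{r,h}(t)|^2\,\dd t
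\ll\sum_{M_0\leq m\leq T}(m+A^2U)\frac{\Lambda(m)^2}{m^2}\ll L^2 .
\end{equation*}
By the Cauchy--Schwarz inequality, \eqref{eq:goal} will follow from
\begin{equation}\label{eq:BDH}
\sum_{r,h}|\mathcal M_{r,h}(t)|^2\ll L^{-4}\qquad(|t|\leq T^3).
\end{equation}

To prove \eqref{eq:BDH}, use Minkowski's inequality in $d$, then the
orthogonality of characters modulo $r$, and write $r=qf$ with $q$ the
conductor. The left side of \eqref{eq:BDH} is then
\begin{equation}\label{eq:characters}
\ll L^3\max_{d,f\leq A}\ \sum_{q\leq A}\frac1{\varphi(q)}
\sideset{}{^*}\sum_{\chi\bmod q}
\Big|\sum_{(n,f)=1}\frac{\beta_{dn}\chi(n)}{n^{1+\ii t}}\Big|^2 .
\end{equation}
In the inner sum $A^2\leq n\leq T$. Split it into $O(L)$ dyadic ranges
and apply the large sieve for characters. The part $Q<q\leq2Q$ of the
sum over $q$ is then $O(L^2/Q)$. Hence the terms with $q>L^{10}$
contribute $O(L^{-5})$ to \eqref{eq:characters}.

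For $q\leq L^{10}$ we use the estimate
\begin{equation}\label{eq:VK}
\sum_{n\leq y}\mu(n)\chi(n)n^{-\ii t}\ll_CyL^{-C}
\qquad(A\leq y\leq T,\ |t|\leq T^3),
\end{equation}
valid for every $C$. It is the standard consequence of Siegel's theorem
and the Vinogradov--Korobov zero-free region for $L(s,\chi)$, for which
see \cite[Chapter~9]{Ten}.

If $y\geq A^2$, then \eqref{eq:VK} remains true with the extra condition
$(n,v)=1$, for any $v\leq A^2$. To see this, note that
$\mu(n)1_{(n,v)=1}$ is the convolution of $\mu$ with the indicator
function of the integers $u$ composed of primes dividing $v$. The terms
with $u\leq\sqrt y$ are bounded by \eqref{eq:VK}, with a loss of
$v/\varphi(v)\ll L$. The others contribute at most
$y^{3/4}\prod_{p\mid v}(1-p^{-1/2})^{-1}\ll y^{7/8}$.

Taking $v=df$ and summing by parts, we see that the inner sum in
\eqref{eq:characters} is $O(L^{-20})$ when $q\leq L^{10}$. This proves
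\eqref{eq:BDH}, and with it part (i).

\subsection{The finer lattices}

For parts (ii) and (iii) we treat each $a$ separately. Fix $a\leq A$ and
$P\in[A^k,A^{k+1}]$, write $\tau=\tau(m,b)$ as in \eqref{eq:J}, and let
\begin{equation*}
\Sigma=\sum_m\frac{\Lambda(m)}{\sqrt m}\sum_{P\leq b<2P}
\frac{\beta_b}{\sqrt b}\,e^{-\ii\kappa\tau}G(\tau).
\end{equation*}
By \eqref{eq:J}, $J\ll\sqrt A\,L\max|\Sigma|+T/A^2$. So it suffices to
prove
\begin{equation}\label{eq:Sigma}
|\Sigma|^2\ll LT^2A^{-6}.
\end{equation}
Put
\begin{equation*}
M=\frac{axT^\kappa}P,\qquad F=\frac TM,\qquad H=\Big\lceil\frac WF\Big\rceil .
\end{equation*}
Only $m\asymp M$ contribute to $\Sigma$. In both parts $F\leq PA$, so
that $H\geq W/F\geq A^8$.

\begin{lem}\label{lem:bilinear}
Let $\Delta$ be the maximum, over $m_0\asymp M$ and real $\sigma$, of the
number of $b\in[P,2P)$ with $\|f_b-\sigma\|\leq1/H$, where
$f_b=\tau(m_0,b)/(2\pi m_0)$. Then $|\Sigma|^2\ll LT^2\Delta/F$.
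\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\Sigma|^2\ll L\sum_{m\asymp M}\Big|\sum_b\frac{\beta_b}{\sqrt b}\,
e^{-\ii\kappa\tau}G(\tau)\Big|^2 .
\end{equation}
Cut the range of $m$ into blocks $m=m_0+j$ with $0\leq j<H$. Since
$\partial(\kappa\tau)/\partial m=\tau/m$, we have for $0\leq u\leq H$
\begin{equation*}
\kappa\tau(m_0+u,b)=\kappa\tau(m_0,b)+2\pi f_bu+r_b(u),\qquad
r_b'(u)\ll\frac{HT}{M^2}\ll\frac1H ,
\end{equation*}
where the last step uses $W^2\leq T$. Let
$G_b(u)=G(\tau(m_0+u,b))e^{-\ii r_b(u)}$. Then $H|G_b'|\ll|G|+W|G'|$.
The inner sum in \eqref{eq:CS} has the form $\sum_bz_be(-jf_b)G_b(j)$,
with $|z_b|\leq b^{-1/2}$.

We remove the dependence of $G_b$ on $j$ with the identity
\begin{equation*}
G_b(j)=\frac1H\int_0^HG_b(u)\,\dd u+\int_0^H\Big(\frac uH-1_{u>j}\Big)G_b'(u)\,\dd u ,
\end{equation*}
in which the bracket is bounded by one and does not depend on $b$. The
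points $f_b$ can be divided into at most $\Delta$ classes, each of them
$1/H$-spaced modulo one. So the large sieve gives, for any complex $y_b$,
\begin{equation*}
\sum_{0\leq j<H}\Big|\sum_by_be(-jf_b)\Big|^2\ll H\Delta\sum_b|y_b|^2 .
\end{equation*}
Hence the block contributes
\begin{equation*}
\ll\Delta\sum_{P\leq b<2P}\frac1b\int_0^H\big(|G_b(u)|^2+H^2|G_b'(u)|^2\big)\dd u
\end{equation*}
to the sum over $m$. Add the blocks, and change the variable from $m$ to
$\tau$, noting that $|\partial\tau/\partial m|\asymp F$. By
\eqref{eq:G} the total is $O(\Delta T^2/F)$.
\end{proof}

To bound $\Delta$ we use the following consequence of the positivity of
the Fej\'er kernel: for real $y_1,\dots,y_N$ and $R\geq1$,
\begin{equation}\label{eq:fejer}
\#\{n:\|y_n\|\leq1/R\}\ll\frac NR+\max_{1\leq h\leq R}\Big|\sum_ne(hy_n)\Big| .
\end{equation}

We now prove part (ii). Its hypothesis gives
$T^{2\delta}A^{-11}\leq F\leq P$, so $F\geq T^\delta$ when $k$ is large.
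We have $f_b=F_0(b/P)^{1/\kappa}$ with $F_0\asymp F$. Let
$0\leq\sigma<1$. If $|f_b-\sigma-n|\leq1/H$ for an integer $n$, then
$n\asymp F$ and
\begin{equation*}
b=y_n+O\Big(\frac P{FH}\Big)=y_n+O(A^{-9}),\qquad
y_n=P\Big(\frac{n+\sigma}{F_0}\Big)^\kappa .
\end{equation*}
So each $n$ arises from at most one $b$, and then $\|y_n\|\leq A^{-6}$.

Let $1\leq h\leq A^6$, so that $F\leq hP\leq T$. As $\kappa$ is not a
non-negative integer, the $j$th derivative of $hy_n$ with respect to $n$
has exact order $\lambda_j=hPF^{-j}$. Van der Corput's estimate
\cite[Theorems~5.9 and~5.13]{Titchmarsh} gives, for $j\geq2$,
\begin{equation*}
\sum_{n\asymp F}e(hy_n)\ll
F\lambda_j^{1/(2^j-2)}+F^{1-2^{2-j}}\lambda_j^{-1/(2^j-2)} .
\end{equation*}
Take the least $j\geq2$ with $\lambda_j\leq F^{-1/2}$. Then
$j\leq2+1/\delta$. Also $\lambda_j\geq F^{-1}$ if $j=2$, and
$\lambda_j\geq F^{-3/2}$ if $j\geq3$. So the sum is $O(F^{1-\omega})$,
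where $\omega>0$ depends only on $\delta$.

For large $k$ we have $F^{-\omega}\leq T^{-\delta\omega}\leq A^{-6}$.
Then \eqref{eq:fejer} gives $\Delta\ll FA^{-6}$, and
Lemma~\ref{lem:bilinear} gives \eqref{eq:Sigma}. This proves part (ii).

\subsection{The drifting lattices}

It remains to prove \eqref{eq:Sigma} in the setting of part (iii). Put
$\varpi=1/(ax)$ and $R=A^8$. Then $\tau=2\pi\varpi mb$, $f_b=\varpi b$
and $F=\varpi P\geq PA^{-2}$.

Suppose first that $\|h\varpi\|>R/P$ for all $1\leq h\leq R$. Since
$H\geq R$, \eqref{eq:fejer} gives $\Delta\ll P/R\leq FA^{-6}$, and
\eqref{eq:Sigma} follows from Lemma~\ref{lem:bilinear}.

Otherwise $\varpi=h/r+\xi$, with integers $h$ and $1\leq r\leq R$, and
with $|\xi|\leq R/P$. Apply \eqref{eq:mellin} with $y=mb$, $U=MR$ and
\begin{equation*}
G_*(y)=\sqrt y\,e(-\xi y)\,G(2\pi\varpi y).
\end{equation*}
On the support of $G_*$ we have $|\xi|y\ll U$, and also $T/W\leq U\leq T$.
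So by \eqref{eq:G} the first factor in \eqref{eq:mellin} is
$\ll T^2/\varpi\leq A^2T^2$. The sum in the second factor is
\begin{equation*}
\sum_{u\bmod r}\Big(\sum_{m\asymp M}\frac{\Lambda(m)}{m^{1+\ii t}}\,
e\Big(-\frac{muh}r\Big)\Big)
\Big(\sum_{\substack{P\leq b<2P\\ b\equiv u\,(r)}}\frac{\beta_b}{b^{1+\ii t}}\Big).
\end{equation*}
It is trivially $O(1)$, so the range $|t|>T^3$ contributes $O(1/T)$ to
the integral.

By Littlewood's argument \cite[\S14.2]{Titchmarsh}, \eqref{eq:Z} implies
that $1/L(s,\chi)\ll_\epsilon(q(|s|+2))^\epsilon$ for
$\Re\,s\geq1-\delta_0/2$ and all $\chi$ modulo $q$. Take the factor
$(u,r)$ out of $b$, detect the progression with characters, and use
Perron's formula. For $|t|\leq T^3$ this shows that the sum over $b$ is
$\ll_\epsilon P^{-\delta_0/2}T^\epsilon$. By the mean value theorem for
Dirichlet polynomials, the squared modulus of the sum over $m$ has
integral $O(RL)$ over any interval of length $U$. Altogether
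\begin{equation*}
|\Sigma|^2\ll A^2T^2\big(R^3LP^{-\delta_0}T^{2\epsilon}+T^{-1}\big)
\ll T^2A^{27-k\delta_0}+A^2T .
\end{equation*}
For $k\geq33/\delta_0$ this gives \eqref{eq:Sigma}. The proof of
Lemma~\ref{lem:twisted} is complete. \qed

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:linear} and~\ref{thm:drift}]
Define $\eta$ by $T^\eta=A$. In the three cases let $D(t)$ be,
respectively,
\begin{equation*}
1-e(\nu(t))e^{-\ii K\Phi(t)},\qquad
1-e(\nu(t))x^{-\ii t},\qquad
1-e^{-2\ii\Phi(t)}\sum_{j\leq A}g_j(t)q_j^{\ii t}.
\end{equation*}
Then $\sum_\gamma w(\gamma/T)e^{\ii\Phi(\gamma)}V(\gamma)D(\gamma)$
equals $I$ minus the complex conjugate of, respectively,
\begin{equation*}
J\big(K-1,1,e(-\nu)\big),\qquad J\big(-1,x,e(-\nu)\big),\qquad
\sum_{j\leq A}J\big(1,q_j^{-1},\overline{g_j}\big).
\end{equation*}
Each of these is $o(T)$ by Lemma~\ref{lem:twisted}, while $|I|\gg TL$ by
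Lemma~\ref{lem:first}. The Cauchy--Schwarz inequality and
Lemma~\ref{lem:second} therefore give
\begin{equation*}
\sum_{T\leq\gamma\leq2T}|D(\gamma)|^2\gg\frac{(TL)^2}{TL}=TL .
\end{equation*}
In the third case this is Theorem~\ref{thm:drift}.

In the first case $|D(\gamma)|\leq\min(2,\,2\pi\|K\tg-\nu(\gamma)\|)$.
The ordinates with $\|K\tg-\nu(\gamma)\|<c$ contribute $O(c^2TL)$ to the
last sum. For small $c$ there must therefore be $\gg TL$ other
ordinates, which is Theorem~\ref{thm:main}. The second case gives
Theorem~\ref{thm:linear} in the same way.
\end{proof}

\end{document}
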